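\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\vk}{\varkappa}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Absolute continuity and flat bands for\\[2mm] three-dimensional periodic Dirac operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the three-dimensional periodic magnetic Dirac operator with point nuclei has purely absolutely continuous spectrum for all subcritical charges $|Z|<1$. Earlier results required the charges to be smaller than a constant depending on the magnetic potential. We also show that absolute continuity can fail in dimension three. Eigenvalues of infinite multiplicity (flat bands) occur for the standard Dirac operator when the magnetic and scalar potentials have suitable singularities of Coulomb size. They also occur for a $4\times4$ Dirac operator with an explicit real-analytic Hermitian matrix potential. Real-analytic examples exist in every dimension $d\geqslant2$.
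\end{abstract}

\section*{Introduction and main results}

Let $\alpha_1,\dots,\alpha_d$ be Hermitian $M\times M$ matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}I$, and put $D=-i\nabla$. We study the operator
\begin{equation}\label{H}
H=\alpha\cdot D+W(x)\quad\text{in }L^2(\R^d;\C^M),
\end{equation}
where $W$ is Hermitian and periodic with respect to a lattice $\Lambda$. An important class of potentials is
\begin{equation}\label{form}
W=-\alpha\cdot A+V^{(0)}+V^{(1)},\qquad V^{(s)}\alpha_j=(-1)^s\alpha_jV^{(s)},
\end{equation}
with a real vector potential $A$ and Hermitian $V^{(s)}$. The \emph{standard} Dirac operator has $d=3$, $M=4$,
\begin{equation}\label{std}
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad V^{(0)}=VI,\quad V^{(1)}=V_1\beta,
\end{equation}
where $\sigma_j$ are the Pauli matrices. On $\C^2\otimes\C^2$ we write $\sigma_j$ for $\sigma_j\otimes I$ and $\tau_j$ for $I\otimes\sigma_j$.

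Let $\T=\R^d/\Lambda$, and let $\Lambda^*$ be the dual lattice. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, and $\|\cdot\|_p$ to $L^p$. The Gelfand transform turns $H$ into the direct integral of the operators $H(k)=\alpha\cdot(D+k)+W$ on $\T$. In all cases considered below, these are self-adjoint for real $k$ and have compact resolvent. Then $H$ has no singular continuous spectrum. Moreover, $\lambda$ is an eigenvalue of $H$ exactly when it is an eigenvalue of $H(k)$ for all real $k$, or equivalently for all $k\in\C^d$; see \cite{FS,Ku}. Such an eigenvalue has infinite multiplicity and is called a \emph{flat band}.

Thomas \cite{Th} excluded flat bands for Schr\"odinger operators by making $k$ complex. For potentials of the form \eqref{form} this programme is largely due to Danilov; see \cite{D90,D00,D08} and the references there. Large smooth magnetic potentials for $d\geqslant3$ were first treated by Birman and Suslina \cite{BS}, who used the work of Sobolev \cite{So}. Shen and Zhao \cite{SZ} considered potentials with $\alpha_1W\alpha_1=\dots=\alpha_dW\alpha_d$.

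Two restrictions in the three-dimensional theory concern us here. The first is on point nuclei. A Coulomb potential scales like $D$, and it belongs to weak $L^3$ but not to $L^3$. In \cite[Theorem 0.2]{D08} Coulomb singularities are admitted if their charges lie below a constant depending on $A$. The later papers \cite{D11,D16} enlarge the class of potentials, but do not remove the smallness condition on the charges. Thus the basic one-electron Hamiltonian of a relativistic crystal (see, e.g., \cite{CMPS}) has been covered only for small charges.

The second restriction is the algebraic form \eqref{form}. In even dimensions the index theorem shows that it cannot simply be dropped. For $d=2$ the chiral model of twisted bilayer graphene \cite{TKV,BEWZ} is a well-known example with flat bands. In odd dimensions an elliptic differential operator on a torus has index zero, and we know of no earlier example of a flat band for \eqref{H} with $d=3$ and bounded $W$.

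We use the hypothesis of \cite[Theorem 0.1]{D08}. A periodic potential $W_0\in L^2(\T)$ of the form \eqref{form} satisfies condition $\bf(D)$ if there is $\gamma\in\Lambda\setminus\{0\}$ with the following two properties.

\smallskip
$\bf(D_1)$: \emph{for $F=A,V^{(0)},V^{(1)}$, the map $x\mapsto\{\xi\mapsto F(x-\xi\gamma)\}$ is continuous from $\R^3$ to $L^2(0,1)$.}

\smallskip
$\bf(D_2)$: \emph{there is an even finite signed measure $\mathfrak m$ on $\R$, with Fourier transform equal to $1$ near the origin, such that}
$$
\max_{x\in\R^3}\ \max_{\widetilde e\perp\gamma,\ |\widetilde e|=1}\
\Big|A_0-\int_\R d\mathfrak m(t)\int_0^1A(x-\xi\gamma-t\widetilde e)\,d\xi\Big|<\frac{\pi}{|\gamma|},
$$
\emph{where $A_0$ is the mean value of $A$.}

\smallskip
Condition $\bf(D)$ holds, for instance, if $V^{(0)},V^{(1)},A$ are continuous and either $A\in H^q_{\rm loc}$ with $q>1/2$ or the Fourier series of $A$ converges absolutely \cite{D00,D08}. The size of $A$ is then unrestricted.

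Fix a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $x^1,\dots,x^J$ be distinct points of $\T$. Take $r_0>0$ so small that the balls of radius $3r_0$ around them are embedded and disjoint, and put
$$
V_C(x)=\sum_{j=1}^JZ_j\,\frac{\chi(|x-x^j|/r_0)}{|x-x^j|}.
$$

\begin{theorem}\label{tA}
Let $d=3$, let $W_0$ satisfy condition $\bf(D)$, and let $Z_j\in(-1,1)$ for all $j$. Then $H=\alpha\cdot D+W_0+V_C$ is self-adjoint on the domain $\{u\in H^{1/2}(\R^3;\C^M):Hu\in L^2\}$, and its spectrum is purely absolutely continuous.
\end{theorem}

This domain defines the periodic version of the distinguished realization of the Dirac--Coulomb operator \cite{Ne,Ka}. It coincides with the realization on $H^1$ whenever the latter is self-adjoint. The interval $|Z_j|<1$ is the whole subcritical range, and corresponds to atomic numbers up to $137$.

The next theorem shows that the nature of the singularity matters. In it $r=|x|$ and $e_3=(0,0,1)$, and functions supported in $\{r\leqslant2r_0\}$ are extended periodically.

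\begin{theorem}\label{tB}
Let $d=3$, and let $\Lambda$ be any lattice.

{\rm(a)} Let $n\geqslant1$ be an integer, let $\ep>0$ be sufficiently small, and put $a=n+\frac12-\ep$ and $b=n+\frac12+(2n+1)\ep$. Suppose that the real periodic potentials $A$, $V_1$ satisfy
$$
A-a\,\chi(r/r_0)\,\frac{e_3\times x}{r^2}\in L^3(\T),\qquad
V_1-b\,\chi(r/r_0)\,\frac{x_3}{r^2}\in L^3(\T).
$$
Then the standard Dirac operator $H=\alpha\cdot(D-A)+V_1\beta$ is self-adjoint on $H^1(\R^3;\C^4)$, and $\dim\ker H(k)\geqslant n$ for all $k\in\R^3$. In particular, $0$ is a flat band.

{\rm(b)} Let $M=8$ and $c>3/2$, and put
$$
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
V^{(1)}=\frac{c\,\chi(r/r_0)}{r^2}\begin{pmatrix}0&-i\tau\cdot x\\ i\tau\cdot x&0\end{pmatrix}.
$$
Then $\alpha\cdot D+V^{(1)}$ is self-adjoint on $H^1(\R^3;\C^8)$ and has the flat band $0$.
\end{theorem}

The potential in (b) has the form \eqref{form} with $A=0$, and its Fourier coefficients are $O(|N|^{-2})$. For small $c$, therefore, \cite[Theorem 0.2]{D08} gives absolute continuity. So the smallness assumption of that theorem cannot be removed for general matrix singularities, although Theorem \ref{tA} removes it for subcritical electric charges.

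Finally we turn to smooth potentials. Let $E_1^*,E_2^*,E_3^*$ be a basis of $\Lambda^*$, and put $y_j=2\pi E_j^*\cdot x$ and
\begin{equation}\label{g}
g(x)=\frac{\big(2-\sum_j\cos y_j\big)I+i\sum_j\tau_j\sin y_j}
{\big((2-\sum_j\cos y_j)^2+\sum_j\sin^2y_j\big)^{1/2}},\qquad
\mathcal A_j=-\frac i2\,(\partial_jg)\,g^{-1}.
\end{equation}
The denominator never vanishes. Hence $g$ is real-analytic and periodic with values in $I\otimes SU(2)$, and the matrices $\mathcal A_j$ are Hermitian.

\begin{theorem}\label{tC}
{\rm(a)} Let $d=3$, $M=4$ and $H=\sum_j\sigma_j(D_j-\mathcal A_j)$. Then $\dim\ker H(k)$ is odd for every $k\in\R^3$, so that $0$ is a flat band. This remains true for $H+V-\sigma\cdot A$ with any bounded real periodic $V$ and $A$ such that $V$ is odd and $A$ is even.

{\rm(b)} For $d=3$, $M=8$ and any $\Lambda$, there is an operator \eqref{H} with real-analytic Hermitian $W$ for which $0$ is an isolated point of the spectrum and $\dim\ker H(k)=1$ for all $k\in\R^3$.

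{\rm(c)} For every $d\geqslant2$ there is an operator \eqref{H}, with $\Lambda=\mathbb Z^d$ and real-analytic Hermitian $W$, which has an isolated flat band.
\end{theorem}

{\bf Remark}. The size $M=4$ in (a) is minimal. Indeed, for $d=3$ and $M=2$ every Hermitian potential has the form \eqref{form}, so there are no flat bands when it is smooth. The matrices $\sigma_j\otimes I$ are not equivalent to those in \eqref{std}. We do not decide whether the matrices \eqref{std} admit a smooth \emph{Hermitian} $W$ with a flat band. They do admit an analytic complex $W$ with $\ker H(k)\neq\{0\}$ for all $k$: multiply the operator in (a) by $\tau_3$.

\smallskip
The proof of Theorem \ref{tA} starts from Danilov's estimate for $W_0$. We show that a Bloch solution with $|\operatorname{Im}k|=\vk\to\infty$ must concentrate at distance $O(1/\vk)$ from a nucleus. Rescaling gives an exponentially weighted solution of the massless Dirac--Coulomb equation in $\R^3$. We exclude it by a uniqueness theorem of Carlson type, in which no smallness is needed.

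Theorem \ref{tB} rests on the classical relation between index and spectral flow \cite{RS}. Theorem \ref{tC} rests on a mod $2$ index, in the spirit of \cite{AS,Wi}. The potential \eqref{g} is a periodic analogue of the sphaleron, whose fermion zero mode is known in physics \cite{KB}, and the mass term in the proof follows \cite{JR}. The numerator of $g$ is a standard symbol from the theory of topological insulators (cf.\ \cite{FK}), used here in position space. We give a direct proof which needs no mod $2$ index theorem.

\section{Proof of Theorem \ref{tA}}

We first recall some standard facts; see \cite{Tha}. Let $\omega=x/r$, $\sigma_r=\sigma\cdot\omega$, $L=x\times D$ and $\cK=\sigma\cdot L+1$. Then
\begin{equation}\label{polar}
\sigma\cdot D=-i\sigma_rr^{-1}(r\partial_r+1-\cK),\qquad \cK\sigma_r=-\sigma_r\cK .
\end{equation}
The eigenvalues of $\cK$ in $L^2(S^2;\C^2)$ are $\pm1,\pm2,\dots$. The space $\mathcal E_n=\ker(\cK^2-n^2)$ is finite-dimensional and is built from spherical harmonics of degrees $n-1$ and $n$. It is invariant under $J_3=L_3+\frac12\sigma_3$, and $|J_3|\leqslant n-\frac12$ on it.

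We shall also use Kato's inequality $\|r^{-1/2}v\|\leqslant C\|v\|_{\dot H^{1/2}}$ and the bound \cite{Ne,Ka}
\begin{equation}\label{kato}
\|r^{-1/2}(\alpha\cdot D)^{-1}r^{-1/2}\|_{L^2\to L^2}\leqslant1 .
\end{equation}

\begin{lemma}\label{lloc}
Let $|Z|<1$ and let $B\subset\R^3$ be a ball. Every $v\in H^{1/2}(\R^3)$ supported in $B$ satisfies
$\|v\|_{H^{1/2}}\leqslant C(Z,B)\,\|(\alpha\cdot D+Z/r)v\|_{H^{-1/2}}$.
\end{lemma}

\begin{proof}
Put $f=(\alpha\cdot D+Z/r)v$, so that $v=(\alpha\cdot D)^{-1}(f-Zr^{-1}v)$. By \eqref{kato} and Kato's inequality,
$$
(1-|Z|)\|r^{-1/2}v\|\leqslant C\|f\|_{\dot H^{-1/2}},\qquad
\|v\|_{\dot H^{1/2}}\leqslant\|f\|_{\dot H^{-1/2}}+C\|r^{-1/2}v\| .
$$
For distributions supported in $B$, the norms of $\dot H^{\pm1/2}$ and $H^{\pm1/2}$ are equivalent.
\end{proof}

By $\bf(D_1)$, the potential $W_0$ has relative bound zero with respect to $\alpha\cdot D$; see \cite[(0.11)]{D08}. Operator monotonicity of the square root then gives, on $\R^3$ and on $\T$,
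\begin{equation}\label{W0}
|W_0|\leqslant\ep|D|+C_\ep\qquad\text{for every }\ep>0 .
\end{equation}
For real $k$ and $0\leqslant t\leqslant1$, consider
$$
H_t(k)=\alpha\cdot(D+k)+t(W_0+V_C):H^{1/2}(\T)\to H^{-1/2}(\T).
$$
Lemma \ref{lloc}, \eqref{W0} and a partition of unity give $\|u\|_{H^{1/2}}\leqslant C(\|H_t(k)u\|_{H^{-1/2}}+\|u\|)$. So $H_t(k)$ is semi-Fredholm for all $t$, and its index is zero, as it is for $t=0$. By symmetry $H_1(k)\pm i$ is injective, hence bijective.

It follows that the part $H(k)$ of $H_1(k)$ in $L^2(\T)$ is self-adjoint, has compact resolvent, and has a domain independent of $k$. The Gelfand transform identifies $H^{\pm1/2}(\R^3)$ with the $L^2$ functions of $k$ with values in $H^{\pm1/2}(\T)$. Therefore $H$ is self-adjoint on the stated domain and is the direct integral of the $H(k)$.

It remains to exclude flat bands. A gauge transformation makes $A_0=0$, and a real constant can be absorbed in $V^{(0)}$. So it suffices to find one complex $k$ with $\ker H(k)=\{0\}$.

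Put $e=\gamma/|\gamma|$, $k=\pi e/|\gamma|$ and $\cD=\alpha\cdot(D+k+i\vk e)$, where $\vk>0$. The operator $\cD$ is invertible on $\T$ (see Section 2). Define
$$
\|u\|_+=\|(\cD^*\cD)^{1/4}u\|,\qquad \|v\|_-=\|(\cD\cD^*)^{1/4}v\| .
$$
For fixed $\vk$, both norms are equivalent to that of $H^{1/2}(\T)$.

\begin{theorem}[{Danilov \cite[Theorem 1.4]{D08}}]\label{tD}
Let $W_0$ satisfy $\bf(D)$ with $A_0=0$. There is a constant $C$ such that, for all sufficiently large $\vk$ and all $u\in H^{1/2}(\T)$,
$$
\|u\|_+\leqslant C\sup_{\|v\|_-=1}|(v,(\cD+W_0)u)| .
$$
\end{theorem}

In the notation of \cite{D08},
$$
(\cD^*\cD)^{1/2}=\widehat G^1_-\widehat P^-+\widehat G^1_+\widehat P^+,\qquad
(\cD\cD^*)^{1/2}=\widehat G^1_-\widehat P_*^++\widehat G^1_+\widehat P_*^- .
$$
The estimate is stated there for $u\in H^1(\T)$, and it extends by density.

The next two theorems are proved in Sections 2 and 3. Let $\rho(x)$ be the distance from $x\in\T$ to $\{x^1,\dots,x^J\}$, and put
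$$
\|u\|_{R}^{\rm loc}=\big\|\rho^{-1/2}u\big\|_{L^2(\{\rho<2R/\vk\})} .
$$

\begin{theorem}\label{tconc}
There is a constant $C$ such that, for every $R\geqslant1$, all sufficiently large $\vk$ (depending on $R$) and all $u,v\in H^{1/2}(\T)$,
\begin{equation}\label{VC}
|(v,V_Cu)|\leqslant C\big(R^{-1/10}\|u\|_++R^{2/5}\|u\|_R^{\rm loc}\big)\|v\|_- .
\end{equation}
Moreover, $u=u'+u''$ with
\begin{equation}\label{split}
\|u'\|_5\leqslant C\vk^{2/5}\|u\|_+,\qquad \|u''\|\leqslant C\vk^{-1/2}\|u\|_+ .
\end{equation}
\end{theorem}

\begin{theorem}\label{tliou}
Let $|Z|<1$, and let $e\in\R^3$ be a unit vector. Suppose that $U$ belongs to $H^{1/2}_{\rm loc}(\R^3)$ and to $L^2(\R^3)+L^5(\R^3)$, and that
\begin{equation}\label{model}
\big(\alpha\cdot(D+ie)+Z/|y|\big)U(y)=0\qquad\text{for }y\neq0 .
\end{equation}
Then $U=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tA}]
Suppose that for every large $\vk$ there is $u_\vk\in H^{1/2}(\T)$ with $(\cD+W_0+V_C)u_\vk=0$ and $\|u_\vk\|_+=1$. Theorem \ref{tD} and \eqref{VC} give
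$$
1\leqslant CR^{-1/10}+CR^{2/5}\|u_\vk\|_R^{\rm loc} .
$$
Fix $R$ so that the first term is at most $1/2$. Along a sequence $\vk\to\infty$, one of the nuclei carries a fixed part of $\|u_\vk\|^{\rm loc}_R$. We may assume that it lies at $x=0$, and we denote its charge by $Z$. The functions $U_\vk(y)=\vk^{-1}u_\vk(y/\vk)$ then satisfy
\begin{equation}\label{mass}
\big\||y|^{-1/2}U_\vk\big\|_{L^2(\{|y|<2R\})}\geqslant c>0 .
\end{equation}

In the ball $|y|<r_0\vk$ they solve
$$
\big(\alpha\cdot(D+ie)+Z/|y|+W^\vk\big)U_\vk=0,\qquad W^\vk(y)=\vk^{-1}\big(\alpha\cdot k+W_0(y/\vk)\big).
$$
By \eqref{W0} and scaling, the norm of $W^\vk:H^{1/2}(\R^3)\to H^{-1/2}(\R^3)$ tends to zero. Let $\psi\in C_0^\infty(\R^3)$. We apply Lemma \ref{lloc} to $\psi U_\vk$ and absorb the term containing $W^\vk$. For large $\vk$ this gives
\begin{equation}\label{cacc}
\|\psi U_\vk\|_{H^{1/2}}\leqslant C_\psi\|U_\vk\|_{L^2(\operatorname{supp}\psi)} .
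\end{equation}

By \eqref{split}, $U_\vk$ is the sum of two functions whose norms in $L^5$ and $L^2$, respectively, over the ball $|y|<r_0\vk$ are bounded independently of $\vk$. Together with \eqref{cacc}, this shows that a subsequence converges weakly in $H^{1/2}_{\rm loc}$, and strongly in $L^2_{\rm loc}$, to a solution $U\in L^2+L^5$ of \eqref{model}.

Now choose $\psi=1$ on $\{|y|\leqslant2R\}$. By \eqref{mass}, Kato's inequality and \eqref{cacc}, the norms $\|U_\vk\|_{L^2(\operatorname{supp}\psi)}$ are bounded away from zero. Hence $U\neq0$, which contradicts Theorem \ref{tliou}.
\end{proof}

\section{Proof of Theorem \ref{tconc}}

For $N\in\Lambda^*$ put $p=k+2\pi N$, and let $p_\parallel$ and $p_\perp$ be its components along $e$ and orthogonal to $e$. The operator $\cD$ multiplies the Fourier coefficient $u_N$ by $\cD_N=\alpha\cdot(p+i\vk e)$. The singular values of this matrix are
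$$
G_N^\pm=\big(|p_\parallel|^2+(\vk\pm|p_\perp|)^2\big)^{1/2},
$$
and $\cD_N^2$ is a scalar of modulus $G_N^+G_N^-$. By the choice of $k$ we have $G_N^-\geqslant\pi/|\gamma|$, and clearly $G_N^+\geqslant\vk$.

\begin{lemma}\label{lL5}
If $f_N=0$ whenever $G_N^->\vk/2$, then
$\|f\|_5\leqslant C\vk^{2/5}\big(\sum_NG_N^-|f_N|^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
For $\delta=2^j\pi/|\gamma|\leqslant\vk$, $j\geqslant0$, let $f^\delta$ be the part of the Fourier series with $\delta/2<G_N^-\leqslant\delta$. The corresponding points $p$ lie within distance $\delta$ of a circle of radius $\vk$, so there are at most $C\vk\delta^2$ of them. Thus $\|f^\delta\|_\infty\leqslant C(\vk\delta^2)^{1/2}\|f^\delta\|$, and
$$
\|f^\delta\|_5\leqslant\|f^\delta\|^{2/5}\|f^\delta\|_\infty^{3/5}
\leqslant C\vk^{3/10}\delta^{1/10}\Big(\sum_NG_N^-|f_N|^2\Big)^{1/2}.
$$
Now sum over $\delta$.
\end{proof}

Let $u'$ be the spectral projection of $u$ for the operator $(\cD^*\cD)^{1/2}$ and the interval $[0,\vk/2]$. Define $v'$ in the same way using $(\cD\cD^*)^{1/2}$, and put $u''=u-u'$, $v''=v-v'$. We normalize $\|u\|_+=\|v\|_-=1$.

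The functions $u'$ and $v'$ involve only singular values $G_N^-\leqslant\vk/2$. For $\varphi=\cD^{-1}u'$ we therefore have
$$
|\varphi_N|=\frac{|\cD_Nu'_N|}{G_N^+G_N^-}=\frac{|u'_N|}{G_N^+}\leqslant\frac{|u'_N|}\vk .
$$
Lemma \ref{lL5} and the definition of $v'$ give
\begin{equation}\label{low}
\|u'\|_5+\|v'\|_5\leqslant C\vk^{2/5},\qquad \|\varphi\|_5\leqslant C\vk^{-3/5},\qquad \|\cD^*v'\|\leqslant\vk^{1/2}.
\end{equation}
Every singular value $G=G_N^\pm>\vk/2$ satisfies $|p|\leqslant G_N^-+\vk\leqslant3G$. Hence
\begin{equation}\label{high}
\|u''\|+\|v''\|\leqslant C\vk^{-1/2},\qquad \|v''\|_{H^{1/2}}\leqslant C .
\end{equation}
This proves \eqref{split}.

Assume that $2R/\vk<r_0$, and write $V_C=V_{\rm in}+V_{\rm out}$ with $V_{\rm in}=\chi(\vk\rho/R)V_C$. The norm of $\rho^{-1/2}$ in $L^{10/3}(\{\rho<2R/\vk\})$ is $C(R/\vk)^{2/5}$. H\"older's inequality for $v'$ and Kato's inequality for $v''$ give $\|v\|_R^{\rm loc}\leqslant CR^{2/5}$. Therefore
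$$
|(v,V_{\rm in}u)|\leqslant CR^{2/5}\|u\|_R^{\rm loc} .
$$

The function $V_{\rm out}$ is smooth and vanishes for $\rho<R/\vk$. It satisfies $|V_{\rm out}|\leqslant C\rho^{-1}$ and $|\nabla V_{\rm out}|\leqslant C\rho^{-2}$. Consequently
$$
\|V_{\rm out}\|_\infty\leqslant C\vk/R,\qquad
\|V_{\rm out}\|_{10/3}\leqslant C(\vk/R)^{1/10},\qquad
\|\nabla V_{\rm out}\|_{5/3}\leqslant C(\vk/R)^{1/5}.
$$
By \eqref{low}, \eqref{high} and H\"older's inequality,
$$
|(v'',V_{\rm out}u'')|\leqslant CR^{-1},\qquad
|(v'',V_{\rm out}u')|+|(v',V_{\rm out}u'')|\leqslant CR^{-1/10}.
$$
For the remaining term we use $V_{\rm out}u'=\cD(V_{\rm out}\varphi)-(\alpha\cdot DV_{\rm out})\varphi$. It gives
\begin{align*}
|(v',V_{\rm out}u')|&\leqslant\|\cD^*v'\|\,\|V_{\rm out}\|_{10/3}\|\varphi\|_5+\|v'\|_5\|\nabla V_{\rm out}\|_{5/3}\|\varphi\|_5\\
&\leqslant C(R^{-1/10}+R^{-1/5}).
\end{align*}
Adding these bounds proves \eqref{VC}. \hfill$\square$

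\section{Proof of Theorem \ref{tliou}}

Put $\nu_n=\sqrt{n^2-Z^2}$ for $n\geqslant1$. Then $\nu_n>0$ and $0\leqslant n-\nu_n<1/n$. The theorem will be reduced to the following lemma.

\begin{lemma}\label{lcarl}
Let $q\geqslant1$ be an integer, and let $h(t)=\sum_{n\geqslant q}a_nt^{\nu_n}$, where $|a_n|\leqslant Cn^b/n!$ for some $b$. If $h(t)=o(t^qe^{-t})$ as $t\to+\infty$, then $h=0$.
\end{lemma}

\begin{proof}
We take $b\geqslant q$ to be an integer and increase it when necessary. The function $h$ is holomorphic on the Riemann surface of the logarithm, and
\begin{equation}\label{hbd}
\sum_n|a_n||t|^{\nu_n}\leqslant C(1+|t|)^be^{|t|}.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{hsec}
|h(t)|\leqslant C(1+|t|)^be^{-\operatorname{Re}t}\qquad\text{for }|\arg t|<\pi .
\end{equation}
Consider $f(t)=h(t)e^t(t+i)^{-b}$ in the upper half-plane. It is bounded on the positive axis, and $|f(t)|\leqslant C\exp(|t|(1+\cos\arg t))$ by \eqref{hbd}. For $0<\theta<\pi$, the function $f(t)\exp(it\cot(\theta/2))$ is therefore bounded on the rays $\arg t=0$ and $\arg t=\theta$ by a constant independent of $\theta$. By the Phragm\'en--Lindel\"of theorem, the same bound holds between the rays. Now let $\theta\to\pi$. The lower half-plane is treated in the same way.

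\emph{Step 2.} Let $\cM(z)=\int_0^\infty t^{z-1}h(t)\,dt$ for $\operatorname{Re}z>-\nu_q$. For every $R\geqslant1$,
$$
\cM(z)=\sum_{n\geqslant q}\frac{a_nR^{z+\nu_n}}{z+\nu_n}+\int_R^\infty t^{z-1}h(t)\,dt .
$$
So $\cM$ is meromorphic in $\C$, with at most simple poles at the points $-\nu_n$ and with residues $a_n$. Take $R=|z|$. We estimate the sum by \eqref{hbd}. In the integral we use $|t^z|\leqslant R^{\operatorname{Re}z}(t/R)^R$ and $R^{-R}\Gamma(R+q)\leqslant CR^q$. This gives
\begin{equation}\label{M1}
|\cM(z)|\leqslant C|z|^{\operatorname{Re}z+b}e^{|z|}\qquad\text{if }|z|\geqslant1\text{ and }\min_n|z+\nu_n|\geqslant\tfrac14 .
\end{equation}
By \eqref{hsec}, the ray of integration can be rotated to $\arg t=\pm(\pi/2-\ep)$. Hence, for real $\eta$ and every $\ep>0$,
\begin{equation}\label{M2}
|\cM(i\eta)|\leqslant C_\ep e^{-(\pi/2-\ep)|\eta|} .
\end{equation}
Finally, the assumption on $h$ implies
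\begin{equation}\label{M3}
\cM(s+i)=o(\Gamma(s+q))\qquad\text{as }s\to+\infty .
\end{equation}

\emph{Step 3.} Define
$$
E(z)=\frac{\cM(z)\,\Pi(z)}{\Gamma(z+q)},\qquad \Pi(z)=\prod_{n\geqslant q}\frac{z+\nu_n}{z+n}.
$$
All poles cancel, so $E$ is entire. If $\min_n|z+n|\geqslant\frac14$, the Cauchy--Schwarz inequality gives
$$
|\Pi(z)|\leqslant\exp\sum_n\frac1{n|z+n|}\leqslant C .
$$
We combine this with Stirling's formula and the reflection formula for $\Gamma$, and obtain the following.

On the circles $|z|=j+\frac12$, with $j$ a large integer, we have $|1/\Gamma(z+q)|\leqslant|z|^{-\operatorname{Re}z}e^{C|z|}$. So $E$ is of exponential type, by \eqref{M1}.

As $s\to-\infty$, we have $|1/\Gamma(s+i+q)|\leqslant C|s|^{|s|+1}e^{-|s|}$. So $E(s+i)$ grows at most polynomially, again by \eqref{M1}.

As $s\to+\infty$, we have $E(s+i)\to0$, by \eqref{M3}.

On the imaginary axis, $|E(i\eta)|\leqslant C_\ep e^{2\ep|\eta|}$ for every $\ep>0$, by \eqref{M2}.

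Thus $E$ is of exponential type, is polynomially bounded on the line $\operatorname{Im}z=1$, and has type zero in both vertical directions. By the Phragm\'en--Lindel\"of theorem, it is polynomially bounded in both half-planes bordering this line. So $E$ is a polynomial. Since $E(s+i)\to0$, it vanishes identically. Hence $\cM=0$, and all the $a_n$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tliou}]
Choose orthonormal coordinates in which $e=e_3$. The triple $(\alpha_j)$ is unitarily equivalent to a direct sum of copies of $(\sigma_j)$ and $(-\sigma_j)$. Changing the sign of $Z$ in the second case, we may assume that $\alpha_j=\sigma_j$.

The $L^2$ norm of $U$ over a unit ball tends to zero as the ball moves to infinity. By interior elliptic estimates, $U$ and all its derivatives tend to zero at infinity. The function $w=e^{-y_3}U$ solves $(\sigma\cdot D+Z/r)w=0$ for $r=|y|>0$, and is real-analytic there.

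By \eqref{polar}, this equation reads
$$
r\partial_r(rw)=T(rw),\qquad T=\cK-iZ\sigma_r,\qquad T^2=\cK^2-Z^2 .
$$
The space $\mathcal E_n$ reduces $T$, and $T^2=\nu_n^2$ on it. So the component of $rw$ in $\mathcal E_n$ has the form $r^{\nu_n}\phi_n+r^{-\nu_n}\widetilde\phi_n$. Kato's inequality gives $r^{-1/2}w\in L^2_{\rm loc}$, which forces $\widetilde\phi_n=0$. Therefore
\begin{equation}\label{exp}
w(r\omega)=\sum_{n\geqslant1}r^{\nu_n-1}\phi_n(\omega),\qquad\phi_n\in\mathcal E_n .
\end{equation}
By orthogonality, $r^{\nu_n}\|\phi_n\|_{L^2(S^2)}\leqslant Cre^r$ for $r\geqslant1$. Taking $r=n$, we get $\|\phi_n\|_{L^2(S^2)}\leqslant Cn^2/n!$. Every $C^l$ norm of $\phi_n$ is at most a power of $n$ times its $L^2$ norm. So \eqref{exp} can be differentiated termwise.

Put $\zeta=y_1+iy_2$ and $w=(w_1,w_2)$. For an integer $l\geqslant0$, let $h$ be either of the functions
\begin{equation}\label{axis}
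t^{l+1}(\partial_\zeta^lw_1)(0,0,t),\qquad t^{l+1}(\partial_{\bar\zeta}^lw_2)(0,0,t),\qquad t>0 .
\end{equation}
Since the derivatives of $U$ tend to zero, $h(t)=o(t^{l+1}e^{-t})$. By \eqref{exp} and homogeneity, $h(t)=\sum a_nt^{\nu_n}$ with $|a_n|\leqslant Cn^b/n!$.

The two components of an eigenfunction of $J_3$ with eigenvalue $m$ depend on $\arg\zeta$ through the factors $e^{i(m-1/2)\arg\zeta}$ and $e^{i(m+1/2)\arg\zeta}$. Hence only $m=l+\frac12$ contributes to the first function in \eqref{axis}, and only $m=-l-\frac12$ to the second. Since $|m|\leqslant n-\frac12$ on $\mathcal E_n$, we have $a_n=0$ for $n\leqslant l$. Lemma \ref{lcarl} with $q=l+1$ shows that all the functions \eqref{axis} vanish.

Suppose that $w\neq0$. Expand $w$ in powers of $y_1,y_2$ along the positive $y_3$-axis. By analyticity there is a first homogeneous term $w^{(l)}$, of some degree $l$, which is not identically zero. The lowest order part of the equation gives $(\sigma_1\partial_1+\sigma_2\partial_2)w^{(l)}=0$. Thus $w^{(l)}=(\zeta^lf_1(y_3),\,\bar\zeta^lf_2(y_3))$. But the vanishing of \eqref{axis} means that $f_1=f_2=0$, a contradiction.
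\end{proof}

\section{Proof of Theorem \ref{tB}}

Let $F$ be a smooth function on $S^2$ whose values are Hermitian matrices on $\C^2\otimes\C^m$. Suppose that
\begin{equation}\label{gap}
\operatorname{spec}(\cK-F)\cap[-\tfrac12,\tfrac12]=\emptyset .
\end{equation}
Let $n(F)$ be the net number of eigenvalues of $\cK-tF$ which pass downward through $0$ as $t$ goes from $0$ to $1$. This number is the same for every path from $0$ to $F$. By \eqref{gap}, it is also unchanged if the level $0$ is replaced by $\pm\frac12$. Put
$$
\Phi_F(x)=-i\chi(r/r_0)\,r^{-1}\sigma_rF(\omega).
$$

\begin{theorem}\label{tind}
Assume \eqref{gap}, and let $\Phi$ be a periodic matrix function with $\Phi-\Phi_F\in L^3(\T)$. Then
$$
H=\begin{pmatrix}0&\sigma\cdot D+\Phi^*\\ \sigma\cdot D+\Phi&0\end{pmatrix}
$$
is self-adjoint on $H^1(\R^3)$, and $\dim\ker H(k)\geqslant|n(F)|$ for all real $k$.
\end{theorem}

\begin{proof}
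We use the following case of the theorem of Robbin and Salamon \cite{RS}. Let $B(s)$, $s\in\R$, be a smooth family of self-adjoint operators in a Hilbert space $X$, with a common domain $X_1$ compactly embedded in $X$. Suppose that $B(s)$ is constant and invertible near each of $\pm\infty$. Then
$$
\partial_s-B(s):H^1(\R;X)\cap L^2(\R;X_1)\to L^2(\R;X)
$$
is Fredholm. Its index is the net number of eigenvalues of $B(s)$ which pass downward through zero as $s$ increases.

First consider $\sigma\cdot D+\Phi_F:\dot H^1(\R^3)\to L^2(\R^3)$, with $\Phi_F$ not periodized. Put $r=r_0e^s$. The substitution $u=r^{-1/2}w(s,\omega)$ identifies $\dot H^1(\R^3)$ with $H^1(\R\times S^2)$, and $f\mapsto i\sigma_rr^{3/2}f$ identifies the $L^2$ spaces. By \eqref{polar}, our operator becomes $\partial_s-B(s)$ with $B(s)=\cK-\chi(e^s)F-\frac12$. So it is Fredholm of index $-n(F)$.

We now transfer this to the torus. Fix a real $k\notin2\pi\Lambda^*$, and let
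$$
G_0=(\sigma\cdot D)^{-1}\ \text{ on }\R^3,\qquad G_1=(\sigma\cdot(D+k))^{-1}\ \text{ on }\T .
$$
Let $\Omega=\{r<2r_0\}$. Since $\Phi_F$ vanishes outside $\Omega$, each operator $I+\Phi_FG_j$ is triangular with respect to the splitting into $L^2(\Omega)$ and its orthogonal complement. Its diagonal blocks are $I+\Phi_FG_j|_{L^2(\Omega)}$ and $I$.

For $f\in L^2(\Omega)$, the function $v=G_1f-G_0f$ satisfies $\sigma\cdot Dv=-(\sigma\cdot k)G_1f\in H^1$ in the ball $r<3r_0$. So $f\mapsto v$ is bounded into $H^2(\Omega)$, hence compact into $H^1(\Omega)$. By Hardy's inequality, $\Phi_F(G_1-G_0)$ is compact in $L^2(\Omega)$. Thus $I+\Phi_FG_1$ is Fredholm and has the same index as $I+\Phi_FG_0$.

Changing $k$, or adding a function from $L^3(\T)$, is a compact perturbation from $H^1(\T)$ to $L^2(\T)$. We conclude that, for every $k$, the operator $\sigma\cdot(D+k)+\Phi:H^1(\T)\to L^2(\T)$ is Fredholm of index $-n(F)$.

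Next, $\Phi_F^*=\Phi_{F'}$ with $F'=-\sigma_rF\sigma_r$, and $\cK-tF'=-\sigma_r(\cK-tF)\sigma_r$. So $F'$ satisfies \eqref{gap}, and $n(F')=-n(F)$. Hence $\sigma\cdot(D+k)+\Phi^*$ has index $n(F)$. One of the two blocks of $H(k)$ therefore has a kernel of dimension at least $|n(F)|$.

Finally, $H(k):H^1(\T)\to L^2(\T)$ is Fredholm of index zero, and it is symmetric for real $k$. So $H(k)\pm i$ is bijective, with an inverse that is locally bounded in $k$. The Gelfand transform shows that $H\pm i$ maps $H^1(\R^3)$ onto $L^2(\R^3)$. This proves self-adjointness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
(a) A constant unitary matrix commuting with the $\alpha_j$ takes $\beta$ to $\left(\begin{smallmatrix}0&iI\\-iI&0\end{smallmatrix}\right)$. It brings $H$ to the form of Theorem \ref{tind} with $\Phi=-\sigma\cdot A-iV_1$. Put
$$
F=a\sigma_3+(b-a)\omega_3\sigma_r=(n+\tfrac12)\sigma_3+\ep\big((2n+2)\omega_3\sigma_r-\sigma_3\big).
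$$
Since $\sigma_r\sigma_3=\omega_3+i\sigma\cdot(\omega\times e_3)$, we have $-i\sigma_rF=-a\,\sigma\cdot(e_3\times\omega)-ib\,\omega_3$. Hence $\Phi-\Phi_F\in L^3(\T)$.

For a constant $c\geqslant0$, the operator $\cK-c\sigma_3$ preserves the degree $l$ of spherical harmonics and the eigenvalue $m$ of $J_3$. If $|m|\leqslant l-\frac12$, it acts by the matrix
$$
\begin{pmatrix}\frac12+m-c&\varrho\\ \varrho&\frac12-m+c\end{pmatrix},\qquad\varrho^2=(l+\tfrac12)^2-m^2\geqslant2 .
$$
The eigenvalues of this matrix lie at distance at least $\sqrt2$ from $\frac12$, so they stay away from $[-\frac12,\frac12]$. For $m=-l-\frac12$ the eigenvalue is $l+1+c$. For $m=l+\frac12$ it is $l+1-c$, with eigenfunction $\psi_l=((\omega_1+i\omega_2)^l,0)$.

Thus, as $c$ goes from $0$ to $n+\frac12$, exactly $n$ eigenvalues cross zero, all downward. At $c=n+\frac12$ the spectrum in $[-\frac12,\frac12]$ consists of the simple eigenvalues $-\frac12$ and $\frac12$, with eigenfunctions $\psi_{n-1}$ and $\psi_n$.

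The mean value of $\omega_3\sigma_r$ in the state $\psi_l$ is
$$
\frac{\int_{-1}^1t^2(1-t^2)^l\,dt}{\int_{-1}^1(1-t^2)^l\,dt}=\frac1{2l+3}.
$$
The derivatives in $\ep$ of the two eigenvalues of $\cK-F$ at $\ep=0$ are therefore
$$
1-\frac{2n+2}{2n+1}<0\qquad\text{and}\qquad1-\frac{2n+2}{2n+3}>0 .
$$
For small $\ep>0$ both eigenvalues have left $[-\frac12,\frac12]$. So \eqref{gap} holds and $n(F)=n$, and Theorem \ref{tind} applies.

(b) Put $\tau_r=\tau\cdot\omega$. The operator has the form of Theorem \ref{tind} with $\Phi=\Phi_F$ and $F=-c\sigma_r\tau_r$. From \eqref{polar} and $[L,\tau_r]=-i\omega\times\tau$ we obtain
$$
(\cK+c\sigma_r\tau_r)^2=\cK^2+c^2+cY,\qquad Y=\sigma\cdot\tau-\sigma_r\tau_r .
$$
The matrix $Y$ has eigenvalues $-2,0,0,2$. The eigenvector for $-2$ is the constant antisymmetric tensor $\psi\in\C^2\otimes\C^2$. Hence $(\cK+c\sigma_r\tau_r)^2\geqslant(c-1)^2$ for $c\geqslant0$. In particular, \eqref{gap} holds for $c>3/2$, and zero can be crossed only at $c=1$.

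A null vector at $c=1$ must have the form $u=f(\omega)\psi$ with $\|\cK u\|=\|u\|$. For $|\psi|=1$ we have $\|\cK(f\psi)\|^2=\|Lf\|^2+\|f\|^2$, so $f$ is constant. Since $(\cK+c\sigma_r\tau_r)\psi=(1-c)\psi$, exactly one eigenvalue crosses zero, downward. Thus $n(F)=1$.
\end{proof}

\section{Proof of Theorem \ref{tC}}

By \eqref{g}, $g(-x)=g(x)^{-1}$. Also, $g(x)=-I$ exactly for $x\in\Lambda$, and near the origin
\begin{equation}\label{g0}
I+g(x)=i\sum_jy_j\tau_j+O(|x|^2).
\end{equation}
Put $H_0=\sigma\cdot D$ on $\C^2\otimes\C^2$. The operator in part (a) is $H_g=\frac12(H_0+gH_0g^{-1})$. For $\mu\geqslant0$ define
$$
\mathcal H_\mu=\begin{pmatrix}H_g&0\\0&-H_0\end{pmatrix}+\mu\mathcal B,\qquad
\mathcal B=\begin{pmatrix}0&i(I+g)\\-i(I+g^{-1})&0\end{pmatrix}.
$$
This operator has the form \eqref{H}, with $M=8$, $\alpha_j=\operatorname{diag}(\sigma_j,-\sigma_j)$ and a real-analytic Hermitian potential. In this section $k$ is real.

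\begin{lemma}\label{lsym}
There is an antiunitary operator $S$ in $L^2(\T;\C^8)$ which anticommutes with every $\mathcal H_\mu(k)$. It also anticommutes with $\operatorname{diag}(V-\sigma\cdot A,0)$ if $V$ is odd and $A$ is even.
\end{lemma}

\begin{proof}
Let $(\mathcal Ju)(x)=\sigma_2\tau_2\overline{u(-x)}$. Then $\mathcal J^2=I$. The operator $\mathcal J$ commutes with $D_j+k_j$ and anticommutes with $\sigma_j$. Since $\tau_2\bar g\tau_2=g$ and $g(-x)=g(x)^{-1}$, we also have $\mathcal Jg\mathcal J=g^{-1}$.

Thus $g\mathcal J$ is an involution, and conjugation by it interchanges $H_0(k)$ and $-gH_0(k)g^{-1}$. So $g\mathcal J$ anticommutes with $H_g(k)$. Moreover,
$$
(g\mathcal J)\,i(I+g)\,\mathcal J=-ig(I+g^{-1})=-i(I+g).
$$
Hence $S=\operatorname{diag}(g\mathcal J,\mathcal J)$ anticommutes with $\mathcal H_\mu(k)$. Finally, conjugation by $g\mathcal J$ takes $V(x)-\sigma\cdot A(x)$ to $V(-x)+\sigma\cdot A(-x)$.
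\end{proof}

\begin{lemma}\label{lone}
There is $s>0$ such that, for all sufficiently large $\mu$ and all $k$, the operator $\mathcal H_\mu(k)$ has exactly one eigenvalue, counted with multiplicity, in $(-\sqrt{s\mu},\sqrt{s\mu})$.
\end{lemma}

\begin{proof}
We use the harmonic approximation, as in \cite[Chapter 11]{CFKS}. It suffices to consider $k$ in a fundamental domain of $2\pi\Lambda^*$. Then $\mathcal H_\mu(k)$ differs from $P=\alpha\cdot D+\mu\mathcal B$ by an operator bounded uniformly in $k$ and $\mu$. The matrix $\mathcal B$ anticommutes with the $\alpha_j$, and $\mathcal B^2$ is a scalar. By \eqref{g0} and compactness, $\mathcal B^2\geqslant c\operatorname{dist}(x,\Lambda)^2$. Hence
\begin{equation}\label{P2}
P^2=-\Delta+\mu^2\mathcal B^2+\mu\sum_j\alpha_j(D_j\mathcal B)\geqslant c\mu^2\operatorname{dist}(x,\Lambda)^2-C\mu .
\end{equation}

Let $\mathcal B_0$ be the linear part of $\mathcal B$ at the origin, and let $P_0=\alpha\cdot D+\mu\mathcal B_0$ on $\R^3$. Apply the singular value decomposition to the invertible map $x\mapsto y$. In suitable orthonormal coordinates we get
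$$
P_0=\sum_j(\alpha_j'D_j+\mu s_jx_j\beta_j'),\qquad s_j>0,
$$
where $\alpha_j',\beta_j'$ are six anticommuting Hermitian involutions. Therefore
$$
P_0^2=\sum_j\big(D_j^2+\mu^2s_j^2x_j^2+\mu s_j\epsilon_j\big),\qquad\epsilon_j=-i\alpha_j'\beta_j' .
$$
The $\epsilon_j$ are commuting Hermitian involutions, and conjugation by $\alpha_j'$ changes the sign of $\epsilon_j$ only. So their eight joint eigenspaces in $\C^8$ are one-dimensional. It follows that $\ker P_0$ is spanned by one normalized Gaussian $\psi_\mu$ of width $\mu^{-1/2}$. On its orthogonal complement, $P_0^2\geqslant2s\mu$ with $s=\min s_j$.

Choose real smooth functions on $\T$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_j|\leqslant C\mu^{2/5}$, such that $\chi_1=1$ for $r\leqslant\mu^{-2/5}$ and $\chi_1=0$ for $r\geqslant2\mu^{-2/5}$. On the support of $\chi_1$ we have $\mu|\mathcal B-\mathcal B_0|\leqslant C\mu^{1/5}$. Since $\|\chi_1\psi_\mu\|\to1$,
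$$
\|\mathcal H_\mu(k)\chi_1\psi_\mu\|\leqslant C\mu^{2/5}\|\chi_1\psi_\mu\| .
$$
Now let $u\in H^1(\T)$ be orthogonal to $\chi_1\psi_\mu$. Then $\chi_1u\perp\psi_\mu$. The localization formula and \eqref{P2} give
\begin{align*}
\|Pu\|^2&\geqslant\|P\chi_1u\|^2+\|P\chi_2u\|^2-C\mu^{4/5}\|u\|^2\\
&\geqslant\big(\sqrt{2s\mu}-C\mu^{1/5}\big)^2\|\chi_1u\|^2+(c\mu^{6/5}-C\mu)\|\chi_2u\|^2-C\mu^{4/5}\|u\|^2 .
\end{align*}
For large $\mu$ this implies $\|\mathcal H_\mu(k)u\|^2\geqslant s\mu\|u\|^2$. The min-max principle for $\mathcal H_\mu(k)^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
(b) Fix a large $\mu$. By Lemma \ref{lsym}, the spectrum of $\mathcal H_\mu(k)$ is symmetric about zero. So the single eigenvalue given by Lemma \ref{lone} is exactly zero, for every $k$. Thus $\mathcal H_\mu$ has the required properties.

(a) Fix $k$, and join $\mathcal H_\mu(k)$ by a straight segment to
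$$
\operatorname{diag}\big(H_g(k)+V-\sigma\cdot A,\ -H_0(k)\big).
$$
All operators on this segment are self-adjoint, have compact resolvent and anticommute with $S$, and they differ by bounded operators. Eigenvalues can therefore reach or leave zero only in pairs $\pm\lambda$. So the parity of the dimension of the kernel is constant along the segment, and it is odd by (b). The kernel of $H_0(k)$ has dimension $0$ or $4$. Hence the kernel of $H_g(k)+V-\sigma\cdot A$ has odd dimension.

(c) For $d=2$ we use the classical Landau level mechanism. Put $y_j=2\pi x_j$, and let $\mathbf n(x)$ be the unit vector in the direction of $(\sin y_1,\sin y_2,1-\cos y_1-\cos y_2)$. The map $\mathbf n:\R^2/\mathbb Z^2\to S^2$ is real-analytic and has degree $\pm1$. Let $\Pi_\pm=\frac12(I\pm\mathbf n\cdot\tau)$ and
$$
H^{(2)}=\sum_{j=1}^2\sigma_j\,(\Pi_+D_j\Pi_++\Pi_-D_j\Pi_-).
$$
This operator has the form \eqref{H} with real-analytic Hermitian $W$, and it anticommutes with $\sigma_3$. It is the direct sum of the Dirac operators on two line bundles, of degrees $1$ and $-1$. By the Riemann--Roch theorem on an elliptic curve, each summand has a one-dimensional kernel for every $k$. Since the dimension of the kernel is constant, continuity in $k$ shows that $0$ is an isolated flat band.

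Finally, suppose that $H'$ is an example in dimension $d'$. Then $H^{(2)}\otimes I+\sigma_3\otimes H'$ has the form \eqref{H} in dimension $d'+2$. Its square is $(H^{(2)})^2\otimes I+I\otimes(H')^2$, so it has the isolated flat band $0$. Starting from $d'=2$, and from the example with $d'=3$ in (b), we obtain all dimensions $d\geqslant2$.
\end{proof}

\end{document}
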